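\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Main}{Theorem}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\AC}{\mathcal{A}}
\newcommand{\BC}{\mathcal{B}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\ZC}{\mathcal{Z}}
\newcommand{\SCC}{\mathscr{S}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\sg}{\mathfrak{s}}
\newcommand{\rg}{\mathfrak{r}}
\newcommand{\Wta}{W_{(\tau)}}
\newcommand{\vb}{\mathbf{v}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
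\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\len}{length}

\title{Finiteness criteria for the principal series of Kac-Moody groups over local fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The principal series representations $I_\tau$ of the Iwahori-Hecke algebra of a non-reductive Kac-Moody group are infinite dimensional. For every character $\tau$ and all nonzero complex parameters, we determine when $I_\tau$ has finite length, when its spaces of intertwining operators are finite dimensional, and when the Knapp-Stein dimension formula holds. It follows that the extension of Kato's irreducibility criterion stated by Hébert in 2021 needs one more condition.
\end{abstract}

\section{Introduction}

\subsection{The reductive case}

Consider a non-Archimedean local field whose residue field has $q$ elements, and a split reductive group over it. Write $Y$ for the cocharacter lattice, $W$ for the Weyl group and $\Phi^\vee\subset Y$ for the set of coroots. The Iwahori-Hecke algebra contains $\C[Y]$, so each $\tau\in T_\C=\Hom(Y,\C^*)$ induces a module $I_\tau$ of dimension $|W|$. Let $W_\tau$ be the stabilizer of $\tau$, and set
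\[\Wta=\langle r_\beta\mid \beta\in\Phi^\vee,\ \tau(\beta)=1\rangle,\qquad R_\tau=W_\tau/\Wta,\qquad P_\tau=\{\gamma\in\Phi^\vee\mid\tau(\gamma)=q\}.\]
Kato \cite{Kato} proved that $I_\tau$ is irreducible exactly when $P_\tau=\emptyset$ and $R_\tau=\{1\}$. For unitary $\tau$, the Knapp-Stein formula $\dim\End(I_\tau)=|R_\tau|$ holds (see \cite{Keys}). When $P_\tau\neq\emptyset$ there can be further intertwining operators, which were studied by Reeder \cite{Reeder}.

\subsection{The Kac-Moody case}

Iwahori-Hecke algebras of Kac-Moody groups were constructed in \cite{BKP} and \cite{BGR}, and their principal series were introduced by Hébert \cite{H1}. The notation above still makes sense, with $\Phi^\vee$ the set of real coroots. Hébert showed that Kato's conditions are necessary, and that they are sufficient for Kac-Moody matrices of size $2$. In \cite{H2} he described the submodules of $I_\tau$ when $W_\tau=\{1\}$, and in size $2$ when $P_\tau=\emptyset$. The main theorem of \cite{H3} (Theorem 4.6, with Corollaries 4.7 and 4.8) asserts for all matrices that $\End(I_\tau)\simeq\C[R_\tau]$ if $P_\tau=\emptyset$, and that Kato's criterion holds unchanged.

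This assertion is false without a further hypothesis. Take type $A_2^{(1)}$ and $\tau=1$, so that $P_\tau=\emptyset$ and $R_\tau=\{1\}$. Let $\vb_\tau$ be the standard generator of $I_\tau$, let $\lambda\in Y$ and let $a_i=\alpha_i(\lambda)$. The Bernstein-Lusztig relation gives
\[(Z^\lambda-1)(T_iT_j-T_jT_i)\vb_\tau=y_i-y_j,\quad\text{where } y_i=(q-1)a_iT_i\vb_\tau+(q-1)^2\tbinom{a_i}{2}\vb_\tau .\]
Hence $\sum_{i\in\Z/3\Z}(T_iT_{i+1}-T_{i+1}T_i)\vb_\tau$ has weight $\tau$, and it defines a nonscalar endomorphism. The induction in the proof of \cite[Theorem 4.6]{H3} is not well founded: one case lowers the length without controlling the number of leading terms, while the other lowers this number and raises the length. The example reflects the known fact that the cohomology of a Kac-Moody flag variety is in general not generated in degree $2$ (see \cite{Kac85,Kit}).

The aim of this paper is to decide, with no assumption on $\tau$, whether $I_\tau$ has finite length and whether $\End(I_\tau)$ is finite dimensional. The group $\Wta$ has a canonical set $\SCC_\tau$ of Coxeter generators, with roots $\alpha_r$, $r\in\SCC_\tau$. By a \textbf{dihedral factor} we mean an irreducible factor $D=\langle s,t\rangle$ of $\Wta$ which is \emph{infinite} dihedral. A $D$-orbit of coroots is a \textbf{chain} if $\alpha_s(\gamma)\alpha_t(\gamma)<0$ for each of its elements $\gamma$. Consider the following conditions.
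\begin{itemize}
\item[(F1)] The group $R_\tau$ is finite.
\item[(F2)] The roots $\alpha_r$, $r\in\SCC_\tau$, are linearly independent, and each irreducible factor of $\Wta$ is finite or infinite dihedral.
\item[(F3)] For each dihedral factor, $P_\tau$ contains at most one chain.
\item[(F4)] The group $\Wta$ has finitely many orbits in $P_\tau$.
\item[(F5)] No element of $P_\tau$ is moved by two different dihedral factors.
\end{itemize}

\begin{Main}[see Theorem~\ref{thmLength}]\label{main1}
Let $\tau\in T_\C$. Then $I_\tau$ has finite length if and only if \textup{(F1)--(F5)} hold.
\end{Main}

\begin{Main}[see Theorem~\ref{thmHom}]\label{main2}
Let $\tau\in T_\C$ and $\tau'\in W.\tau$. Then $\Hom(I_{\tau'},I_\tau)$ is finite dimensional if and only if \textup{(F1)--(F3)} hold. In that case so are all the $\Ext^i(I_{\tau'},I_\tau)$.
\end{Main}

\begin{Main}[see Theorem~\ref{thmKS}]
Let $\tau\in T_\C$ with $R_\tau$ finite. Then $\dim\End(I_\tau)\geq|R_\tau|$, with equality if and only if \textup{(F2)} holds and $P_\tau\cap\Phi^\vee_+$ is stable under $\Wta$. In that case, if $m$ is the number of dihedral factors, then
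\[\dim\Ext^i(I_{\tau'},I_\tau)=\tbinom{\rk Y-m}{i}\,|R_\tau|\qquad\text{for all }\tau'\in W.\tau .\]
\end{Main}

As a by-product, $I_\tau$ is irreducible if and only if Kato's two conditions and (F2) hold (Corollary~\ref{corKato}).

Finite length does not force $P_\tau$ to be finite. Let $\tau$ take the values $q^{-1},1,q$ on the three simple coroots. In type $A_2^{(1)}$ the set $P_\tau$ is infinite and $I_\tau$ has length $2$. If the coroots are of type $C_2^{(1)}$, then $\End(I_\tau)$ is infinite dimensional. In both cases $R_\tau=\{1\}$ and $\Wta$ is infinite dihedral (see subsection~\ref{subExamples}).

We do not give general formulas for the length and the dimension in Theorems~\ref{main1} and~\ref{main2} when they are finite. That problem contains the whole reductive case.

\paragraph{Basic ideas of the proof} The generalized weight spaces of $I_\tau$ form a module over a category generated by Demazure operators and by multiplication by elements of $P_\tau$. This kind of localization comes from \cite{Lus}, and similar categories appear in \cite{KL,Web}. We describe the morphisms by divisibility conditions, in the manner of \cite{GKV}. This lets us add auxiliary objects which correspond to no weight.

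The space $\Hom(I_{\tau'},I_\tau)$ is the socle of a generalized weight space. If it is finite dimensional, a growth estimate gives (F2) and a count of degrees gives (F3). For the converse we split off the dihedral factors one at a time. For a single dihedral group with one chain, the module is a sum of two simple modules, by a splitting of the kind studied for reductive groups in \cite{NSS}.

The length is controlled through the supports of the duals of the weight spaces. An element of $P_\tau$ moved by $k$ dihedral factors cuts the dimension of the support by one, but it confines the action of all $k$ factors. This is the origin of (F5).

\paragraph{Frameworks} We allow arbitrary nonzero complex parameters, so almost-split groups are covered. The general definitions of $\Wta$ and $P_\tau$ are in subsection~\ref{subWtau}, and the statements above remain the same.

\paragraph{Organization of the paper} Section~\ref{secIH} fixes the notation. Section~\ref{secWeights} describes the generalized weight spaces, and section~\ref{secDihedral} studies dihedral factors. Intertwining operators are treated in section~\ref{secHom} and the length in section~\ref{secLength}.

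\section{Iwahori-Hecke algebras}\label{secIH}

\subsection{Roots and reflection subgroups}

We fix a root generating system as in \cite[2.1]{H3}. Thus $Y$ is a lattice, $(W,\SCC)$ is the Weyl group of a Kac-Moody matrix of finite size, and the simple roots $\alpha_s\in\Hom(Y,\Z)$ and simple coroots $\alpha_s^\vee\in Y$ form two free families. A real coroot $\beta$ has a root $\beta^*$ and a reflection $r_\beta:\lambda\mapsto\lambda-\beta^*(\lambda)\beta$. A reflection $r$ has a positive root $\alpha_r$ and a positive coroot $\alpha_r^\vee$. The integers $\beta^*(\gamma)$ and $\gamma^*(\beta)$ always have the same sign \cite{MP}. For $w\in W$, the set $N(w)=\{\beta\in\Phi^\vee_+\mid w\beta<0\}$ is finite.

Let $\Delta\subset\Phi^\vee$ be stable under the group $\Gamma=\langle r_\beta\mid\beta\in\Delta\rangle$, and let $\Delta_+=\Delta\cap\Phi^\vee_+$. We use the following facts from \cite{Deo,Dyer,MP}.
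\begin{itemize}
\item The $r_\beta$ such that $N(r_\beta)\cap\Delta=\{\beta\}$ form a set $\SCC_\Delta$ of Coxeter generators of $\Gamma$. The length is $\ell_\Delta(w)=|N(w)\cap\Delta|$.
\item The matrix $(\alpha_r(\alpha_{r'}^\vee))_{r,r'\in\SCC_\Delta}$ is a Kac-Moody matrix, possibly infinite.
\item The set $\DC=\{u\in W\mid u\Delta_+\subset\Phi^\vee_+\}$ represents $W/\Gamma$. For $u\in\DC$, the map $w\mapsto uw$ is increasing for the Bruhat orders of $\Gamma$ and $W$.
\end{itemize}
If $u\in\DC$, $s\in\SCC$ and $\beta=u^{-1}\alpha_s^\vee$, it follows from the definitions that
\begin{equation}\label{eqAlt}
\text{either }\beta\notin\Delta\text{ and }su\in\DC,\qquad\text{or }\beta\in\Delta,\ su=ur_\beta\text{ and }r_\beta\in\SCC_\Delta .
\end{equation}

\subsection{Principal series representations}

Choose $\sigma_s,\sigma_s'\in\C^*$ for $s\in\SCC$. We require $\sigma_s=\sigma_s'$ if $\alpha_s(Y)=\Z$, and $\sigma_s=\sigma_s'=\sigma_t=\sigma_t'$ if $s\neq t$ are conjugate. For $\beta\in W\alpha_s^\vee$, set
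\[\zeta_\beta=\frac{(1-\sigma_s\sigma_s'Z^{-\beta})(1+\sigma_s\sigma_s'^{-1}Z^{-\beta})}{1-Z^{-2\beta}}\in\C(Y).\]
We realize the Bernstein-Lusztig-Hecke algebra $\HC$ through its polynomial representation. It is then the subalgebra of $\C(Y)\rtimes W$ generated by $\C[Y]$ and the elements $T_s=\sigma_s^2+\zeta_{\alpha_s^\vee}(s-1)$. One has $\HC=\bigoplus_{w\in W}T_w\C[Y]$ by \cite[Theorem 6.2]{BGR}, and
\begin{equation}\label{eqTw}
T_w\in w\prod_{\beta\in N(w)}\zeta_{-\beta}+\sum_{v<w}v\,\C(Y).
\end{equation}

For $\tau\in T_\C$, let $I_\tau=\HC\otimes_{\C[Y]}\tau$. All $\Hom$ and $\Ext$ between such modules are taken over $\HC$. The Iwahori-Hecke algebra itself is a subalgebra of $\HC$, and it has the same submodules in $I_\tau$ by \cite[Proposition 3.1]{H2}.

\subsection{Decomposition of $W_\tau$}\label{subWtau}

View $\zeta_\beta$ as a rational function of the single variable $Z^\beta$. Let $\Delta_\tau$ be the set of $\beta$ for which it has a pole at $\tau(\beta)$; such a pole is simple. Let $P_\tau$ be the set of $\beta$ for which it vanishes at $\tau(\beta)$, \emph{a double zero being listed twice}. If all the parameters equal $\sqrt q$, these conditions read $\tau(\beta)=1$ and $\tau(\beta)=q$.

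Both sets are stable under $W_\tau$. If $\beta\in\Delta_\tau$, then either $\tau(\beta)=1$, or $\tau(\beta)=-1$ and $\beta^*(Y)=2\Z$. So $r_\beta\in W_\tau$, and the facts above apply to $\Delta_\tau$. We write $\Wta$ and $\SCC_\tau$ for the corresponding $\Gamma$ and $\SCC_\Delta$. Then $W_\tau=R_\tau\ltimes\Wta$ with $R_\tau=W_\tau\cap\DC$. For $u,u'\in\DC$, we have $u.\tau=u'.\tau$ if and only if $u'\in uR_\tau$.

\section{Description of the generalized weight spaces}\label{secWeights}

For our inductions we work with any \textbf{pair} $(\Delta,P)$. Here $\Delta$ is as above, and $P$ is a $\Gamma$-stable set of coroots outside $\Delta$, each listed once or twice. Conditions (F2)--(F5) make sense for a pair.

\subsection{The category of patterns}

Let $V=Y\otimes\C$, $S=\Sym(V)$, $\mm=VS$ and $S_\Delta=S[\beta^{-1}\mid\beta\in\Delta]$. For $r\in\SCC_\Delta$, let $\partial_r=(\alpha_r^\vee)^{-1}(1-r)\in S_\Delta\rtimes\Gamma$. These elements have square zero and satisfy the braid relations, and
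\begin{equation}\label{eqLeibniz}
f\partial_r=\partial_r\,r(f)+\frac{f-r(f)}{\alpha_r^\vee}\qquad(f\in S).
\end{equation}
Together with $S$ they generate the nil-Hecke algebra $\NC$ of \cite{KK}. The products $\partial_w$, $w\in\Gamma$, form a basis of $\NC$ as a left and as a right $S$-module, and
\begin{equation}\label{eqLeading}
\partial_w\in\pm w\prod_{\beta\in N(w)\cap\Delta}\beta^{-1}+\sum_{v<w}vS_\Delta .
\end{equation}

For $x\in W$, set $\Sigma_x=\{\gamma\in P\mid x\gamma>0\}$. A \textbf{pattern} is a subset of $P$ which differs from $\Sigma_1$ by a finite set. Each $\Sigma_x$ is a pattern, and $w^{-1}\Sigma_x=\Sigma_{xw}$ for $w\in\Gamma$. For two patterns, set
\[\mu_{\Theta',\Theta}=\prod_{\gamma\in\Theta'\setminus\Theta}\gamma,\qquad
\AC(\Theta',\Theta)=\Big\{\sum_{w\in\Gamma}wf_w\in\NC\ \Big|\ f_w\in\mu_{w^{-1}\Theta',\Theta}\,S_\Delta\text{ for all }w\Big\}.\]
Since $\mu_{\Theta'',\Theta}$ divides $\mu_{\Theta'',\Theta'}\mu_{\Theta',\Theta}$, we get a category $\AC$ in which $\AC(\Theta',\Theta)$ is the space of morphisms from $\Theta$ to $\Theta'$.

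The element $\mu_{\Theta',\Theta}$ is such a morphism. We call it a \textbf{move}, and write $\mu$ when its source and target are clear. The composite of the moves $\Theta\to\Theta'\to\Theta$ is the product of the elements of the symmetric difference $\Theta\triangle\Theta'$. If $r\Theta=\Theta$, then $\partial_r\in\AC(\Theta,\Theta)$. The two cases of \eqref{eqAlt} give the \textbf{elementary morphisms} $\mu_{\Sigma_{su},\Sigma_u}$ and $\partial_{r_\beta}\in\AC(\Sigma_u,\Sigma_u)$.

We say that $b\in\AC(\Theta',\Theta)$ is \textbf{$w$-exact} if $b\in\partial_w\,\mu_{w^{-1}\Theta',\Theta}+\sum_{v<w}\partial_vS$.

\begin{Lemma}\label{lemBasis}
\begin{enumerate}
\item If $b_w$ is $w$-exact for every $w\in\Gamma$, then $(b_w)$ is a basis of the right $S$-module $\AC(\Theta',\Theta)$. An element supported on a Bruhat lower set is a combination of the $b_w$ indexed by this set.
\item For $u,u'\in\DC$ and $w\in\Gamma$, some product of elementary morphisms is a $w$-exact element of $\AC(\Sigma_{u'},\Sigma_u)$.
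\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Independence follows from triangularity. Let $a=\sum\partial_vg_v\in\AC(\Theta',\Theta)$, and let $w$ be maximal with $g_w\neq0$. By \eqref{eqLeading}, $\mu_{w^{-1}\Theta',\Theta}$ divides $g_w$ in $S_\Delta$. It also does so in $S$, because no element of $P$ is proportional to an element of $\Delta$. We subtract a multiple of $b_w$ from $a$ and iterate.

(2) Take a reduced expression $u'wu^{-1}=s_k\cdots s_1$. Write $x_j=s_j\cdots s_1u=u_jw_j$, with $u_j\in\DC$ and $w_j\in\Gamma$. By \eqref{eqAlt}, each step either replaces $u_{j-1}$ by $s_ju_{j-1}$, or multiplies $w_{j-1}$ on the left by some $r\in\SCC_\Delta$. Let $b_w$ be the product of the corresponding elementary morphisms.

For each coroot $\beta$, the sign of $x_j\beta$ changes at most once. For $\beta\in\Delta$, this shows that the reflections $r$ form a reduced expression of $w$. For $\beta\in P$, it shows that $\prod_j\mu_{\Sigma_{x_j},\Sigma_{x_{j-1}}}=\mu_{\Sigma_{u'w},\Sigma_u}$. By \eqref{eqLeibniz}, this product is the coefficient of $\partial_w$ in $b_w$.
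\end{proof}

\begin{Lemma}\label{lemFactor}
Let $Q\subset P$ be $\Gamma$-stable, and let $\Theta'$ be a pattern such that $\Theta'\cap Q$ is $\Gamma$-stable. For a pattern $\Theta$, let $\bar\Theta=(\Theta\setminus Q)\cup(\Theta'\cap Q)$. Then
\[\AC(\Theta',\Theta)=\AC(\Theta',\bar\Theta)\,\mu_{\bar\Theta,\Theta},\qquad \AC(\Theta,\Theta')=\mu_{\Theta,\bar\Theta}\,\AC(\bar\Theta,\Theta').\]
The morphisms between $\bar\Theta$ and $\Theta'$ are those between $\Theta\setminus Q$ and $\Theta'\setminus Q$ for the pair $(\Delta,P\setminus Q)$.
\end{Lemma}

\begin{proof}
Let $\mu=\mu_{\bar\Theta,\Theta}$. For every $w$ we have $\mu_{w^{-1}\Theta',\Theta}=\mu_{w^{-1}\Theta',\bar\Theta}\,\mu$, and the first factor involves no element of $Q$. So if $a\in\AC(\Theta',\Theta)$, then $a\mu^{-1}$ lies in $S_\Delta\rtimes\Gamma$ and satisfies the divisibility conditions of $\AC(\Theta',\bar\Theta)$. Its coordinates in the right basis $(\partial_w)$ lie in $S_\Delta\cap\mu^{-1}S=S$, so it belongs to $\NC$. The second equality is proved in the same way with the left basis.
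\end{proof}

\subsection{The modules $X(\Theta',\Theta)$}

Set $X(\Theta',\Theta)=\AC(\Theta',\Theta)/\AC(\Theta',\Theta)\mm$, and write $[a]$ for the class of $a$. This is a left $S$-module, and $X(\cdot,\Theta)$ is a module over the category $\AC$. For $u,u'\in\DC$, we abbreviate $X(\Sigma_{u'},\Sigma_u)$ to $X(u',u)$.

The \textbf{socle} of an $\mm$-torsion $S$-module is the subspace killed by $\mm$. Recall from Matlis duality that such a module is Artinian if and only if its socle has finite dimension $d$. If it is moreover a module over a graded quotient $B$ of $S$, it then embeds in $(B^*)^d$. Here the graded dual $B^*$ is the injective hull of $\C$ over $B$.

Let $\sg\subset V^*$ be the span of the $\alpha_r$, $r\in\SCC_\Delta$. Let $J\subset S$ be the ideal generated by the $f\in\mm$ whose restriction to $\sg$ is $\Gamma$-invariant, and let $\ZC\subset\sg$ be its zero set. For such an $f$, the polynomial $(f-r(f))/\alpha_r^\vee$ vanishes on $\sg$, so it lies in $J$. Hence \eqref{eqLeibniz} gives
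\begin{equation}\label{eqJ}
J\partial_r\subset\partial_rJ+J .
\end{equation}

\begin{Lemma}\label{lemX}
Let $u,u'\in\DC$, and let $(b_w)$ be given by Lemma~\ref{lemBasis}(2). Then $X(u',u)$ is a graded $S$-module killed by $J$, with basis $([b_w])_{w\in\Gamma}$. The element $[b_w]$ has degree $|\Sigma_{u'w}\setminus\Sigma_u|-\ell_\Delta(w)$ and is killed by $\mm^{\ell_\Delta(w)+1}$.
\end{Lemma}

\begin{proof}
We give $V$ degree $1$ and $\partial_r$ degree $-1$. By \eqref{eqJ}, elementary morphisms preserve the property of being killed by $J$, and $[1]$ has this property. For $\lambda\in V$, Lemma~\ref{lemBasis}(1) shows that $\lambda b_w-b_w\,w^{-1}(\lambda)\in\sum_{v<w}b_vS$. This gives the last assertion.
\end{proof}

\begin{Lemma}\label{lemShift}
Let $r\in\SCC_\Delta$, let $\Theta$ be an $r$-stable pattern, and let $\Theta'=\Theta\triangle\{\gamma\}$ with $r\gamma\neq\gamma$. Let $M$ be a module over a full subcategory of $\AC$ containing $\Theta$ and $\Theta'$. If $M_{\Theta'}$ is zero, Artinian, or killed by $J$, then $M_\Theta$ has the same property.
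\end{Lemma}

\begin{proof}
Let $a=\alpha_r(\gamma)\neq0$ and $M'=\mu M_{\Theta'}$, so that $\gamma M_\Theta\subset M'$. The identities $a=\gamma\partial_r-\partial_r\,r(\gamma)$ and $a\partial_r=\partial_r\gamma\partial_r$ give $M_\Theta=M'+\partial_rM'$. By \eqref{eqLeibniz}, $\partial_r$ induces an $r$-semilinear surjection $M'\to M_\Theta/M'$. With \eqref{eqJ}, this proves the lemma.
\end{proof}

\subsection{Application to $I_\tau$}

Take $(\Delta,P)=(\Delta_\tau,P_\tau)$. Write $X_\Theta=X(\Theta,\Sigma_1)$ and $X_u=X(u,1)$. Let $X=(X_u)_{u\in\DC}$, viewed as a module over the category with object set $\DC$ and morphism spaces $\AC(\Sigma_{u'},\Sigma_u)$.

\begin{Proposition}\label{propLink}
\begin{enumerate}
\item One has $I_\tau\simeq\bigoplus_{u\in\DC}X_u$, where $Z^\lambda$ acts on $X_u$ by $\tau(u^{-1}\lambda)\exp(u^{-1}\lambda)$.
\item For $u\in\DC$, one has $\Ext^i(I_{u.\tau},I_\tau)\simeq\bigoplus_{\rho\in R_\tau}\Ext^i_S(\C,X_{u\rho})$.
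\item If $R_\tau$ is finite, then $\len X\leq\len I_\tau\leq|R_\tau|\len X$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(1) Let $\hat S$ be the $\mm$-adic completion of $S$, and $\hat K$ its field of fractions. Replacing $S$ by $\hat S$ in the definitions gives spaces $\hat\AC(\Theta',\Theta)$, for which Lemma~\ref{lemBasis} holds with the same $b_w$. The embedding $\iota:\C(Y)\to\hat K$, $Z^\lambda\mapsto\tau(\lambda)\exp(\lambda)$, is $W_\tau$-equivariant. Consider
\[L=\bigoplus_{u\in\DC}u\,\hat\AC(\Sigma_u,\Sigma_1)\ \subset\ \bigoplus_{x\in W}x\hat K=(\C(Y)\rtimes W)\otimes_\iota\hat K .\]
An element $\theta\in\C[Y]$ sends $ua$ to $u\,\iota({}^{u^{-1}}\theta)a$. With $\beta=u^{-1}\alpha_s^\vee$, we have
\begin{equation}\label{eqTs}
T_s\cdot ua=\begin{cases}u\,\big(\sigma_s^2-\iota(\zeta_\beta)\beta\,\partial_{r_\beta}\big)a&\text{if }\beta\in\Delta,\\
u\,\big(\sigma_s^2-\iota(\zeta_\beta)\big)a+su\,\iota(\zeta_{-\beta})a&\text{if }\beta\notin\Delta.\end{cases}
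\end{equation}
In the first case $\iota(\zeta_\beta)\beta$ is a unit of $\hat S$. In the second, $\iota(\zeta_\beta)\in\hat S$ and $\iota(\zeta_{-\beta})$ is a unit times $\mu_{\Sigma_{su},\Sigma_u}$. So $L$ is stable under $\HC$.

By \eqref{eqTw} and \eqref{eqLeading}, the families $(T_{uw})$ and $(ub_w)$ are triangular for the Bruhat order of $W$, and their leading coefficients agree up to units of $\hat S$. Hence $(T_x)_{x\in W}$ is a basis of $L$ over $\hat S$. Thus $L=\HC\otimes_{\C[Y]}\hat S$, and $I_\tau=L/L\mm$.

(2) Since $\HC$ is free over $\C[Y]$, the left side is $\Ext^i_{\C[Y]}(u.\tau,I_\tau)$. By (1), the generalized $u.\tau$-weight space of $I_\tau$ is $\bigoplus_\rho X_{u\rho}$.

(3) By \eqref{eqTs}, a submodule of $X$ is a submodule of $I_\tau$. For the other inequality, note that $\rho\in R_\tau$ acts on our category by $u\mapsto u\rho$ and $a\mapsto\rho^{-1}a\rho$. So the family of generalized weight spaces $(\bigoplus_\rho X_{u\rho})_{u\in\DC}$ is a direct sum of $|R_\tau|$ twists of $X$. By (1) and \eqref{eqTs}, $S$ and the elementary morphisms act on it through the $T_s$ and power series in elements of $\C[Y]$. The generalized weight spaces of a submodule of $I_\tau$ therefore form a submodule of this direct sum, and they determine it.
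\end{proof}

\section{Dihedral factors}\label{secDihedral}

In this section $(\Delta,P)$ is a pair satisfying (F2), and $D=\langle s,t\rangle$ is a dihedral factor. Write $\Gamma=D\times\Gamma'$ and $\Delta=\Delta_D\sqcup\Delta'$. Let $V_D$ and $V^D$ be the subspaces of $V$ fixed by $\Gamma'$ and by $D$ respectively. By (F2), $V=V_D+V^D$.

\subsection{Orbits}

Call $\gamma$ antidominant if $\alpha_s(\gamma)\leq0$ and $\alpha_t(\gamma)\leq0$, and dominant if $-\gamma$ is antidominant. Let $P_D^+$ (resp.\ $P_D^-$) be the union of the $D$-orbits in $P$ which are not points and contain an antidominant (resp.\ dominant) element. Every other orbit is a point or a chain.

The non-simple positive roots of $D$ have two positive coefficients on $\alpha_s,\alpha_t$, and both tend to infinity. Let $\gamma$ be antidominant and moved by $D$. Applying the letters of a reduced word for $x\in D$ one at a time, we obtain
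\begin{equation}\label{eqOrbit}
\begin{gathered}
x\gamma=\gamma+a\alpha_s^\vee+b\alpha_t^\vee\text{ with }a,b\geq0,\\
\text{and }a,\ b,\ |\alpha_s(x\gamma)|+|\alpha_t(x\gamma)|\text{ tend to infinity with }\ell_\Delta(x).
\end{gathered}
\end{equation}

In a chain $O$, each element is raised by one of $s,t$ and lowered by the other. So $O=\{\gamma_n\mid n\in\Z\}$, where $\gamma_{n+1}=r_n\gamma_n\in\gamma_n+\Z_{>0}\alpha_{r_n}^\vee$ and $r_n$ is alternately $s$ and $t$. We set $O_n=\{\gamma_j\mid j\geq n\}$. This set is stable under $r_n$.

\begin{Lemma}\label{lemOrbits}
\begin{enumerate}
\item The sets $P_D^+$ and $P_D^-$ are disjoint and $\Gamma$-stable. The sets $P_D^+\setminus\Sigma_1$ and $P_D^-\cap\Sigma_1$ are finite.
\item Let $O$ be a chain. For $u\in\DC$, the set $\Sigma_u\cap O$ is some $O_n$. For $x\in D$, the number $|x^{-1}O_n\setminus O_n|$ is the number of letters $r_{n+1}$ in the reduced word of $x$.
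\item If $P$ contains exactly one chain, then $\Gamma'$ fixes it pointwise.
\item The plane $\C\alpha_s+\C\alpha_t$ carries a $D$-invariant quadratic form whose zero set $\ZC_D$ consists of one or two lines. No element of $P_D^\pm$ vanishes on any of these lines.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) The group $\Gamma'$ commutes with $D$ and fixes $\alpha_s$ and $\alpha_t$, which gives stability. By \eqref{eqOrbit}, almost all elements of an orbit in $P_D^+$ are positive. Likewise almost all elements of an orbit in $P_D^-$ are negative. An orbit containing both signs meets $N(s)\cup N(t)$, so there are finitely many such orbits.

(2) The height of $u\gamma_j$ increases strictly with $j$, which gives the first assertion. Say $r_{n+1}=t$. Then $O_n=\{y\gamma_n\mid y\in D,\ y\alpha_t^\vee>0\}$, and $D$ acts freely on $O$ and on $D\alpha_t^\vee$. So the number is $|N(x)\cap D\alpha_t^\vee|$.

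(3) A reflection of $\Gamma'$ preserves the chain and commutes with $\gamma_n\mapsto\gamma_{n+1}$. It therefore acts by a shift of order at most $2$.

(4) Let $a=-\alpha_t(\alpha_s^\vee)$ and $b=-\alpha_s(\alpha_t^\vee)$, so that $ab\geq4$. The form $x\alpha_s+y\alpha_t\mapsto bx^2-abxy+ay^2$ is invariant, and its isotropic lines are spanned by vectors with $x,y>0$. A dominant or antidominant element moved by $D$ is nonzero on such vectors, and $\ZC_D$ is $D$-stable.
\end{proof}

By (F2), $\sg$ is the direct sum of the spans of the roots of the irreducible factors. The invariants of each summand give elements of $J$. Hence, if $D_1,\dots,D_m$ are the dihedral factors,
\begin{equation}\label{eqZ}
\ZC\subset\ZC_{D_1}\times\dots\times\ZC_{D_m}.
\end{equation}

\subsection{A dihedral group with at most one chain}

Consider the pair $(\Delta_D,O)$, where $O\subset V_D$ is empty or is a single chain. Let $\Theta=\emptyset$ or $\Theta=O_n$ accordingly. The space $V_D$ has a complement in $V^D$, which is central for this pair. So we may replace $S$ by $S_D=\Sym(V_D)$ without changing the modules $X$. Let $A_\Theta$ and $J_D$ be the resulting algebra $\AC(\Theta,\Theta)$ and ideal $J$, and let $B_D=S_D/J_D$.

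\begin{Lemma}\label{lemRank2}
The module $X(\Theta,\Theta)$ is a direct sum of simple $A_\Theta$-modules, each isomorphic to $B_D^*$ over $S_D$. There is one summand if $O=\emptyset$, and there are two otherwise. Every $V_D$-torsion $A_\Theta$-module killed by $J_D$ is generated by its elements killed by $V_D$.
\end{Lemma}

\begin{proof}
Suppose first that $O=\emptyset$, and call the module $E$. It has the basis $[1]$, $y_k=[\partial_s\partial_t\cdots]$, $z_k=[\partial_t\partial_s\cdots]$, where the products have $k\geq1$ factors. Let $\eta_k$ be the $k$-th term of $\alpha_s,s\alpha_t,st\alpha_s,\dots$, and define $\eta_k'$ by exchanging $s$ and $t$. For $\lambda\in V_D$, \eqref{eqLeibniz} gives $\lambda y_1=\alpha_s(\lambda)[1]$, $\lambda z_1=\alpha_t(\lambda)[1]$ and, for $k\geq2$,
\begin{equation}\label{eqChevalley}
\lambda y_k=\eta_k(\lambda)y_{k-1}+\alpha_s(\lambda)z_{k-1},\qquad \lambda z_k=\alpha_t(\lambda)y_{k-1}+\eta'_k(\lambda)z_{k-1}.
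\end{equation}
As $\eta_k$ and $\alpha_t$ are not proportional, the socle of $E$ is $\C[1]$. So $E$ is simple and embeds in $B_D^*$. By Lemma~\ref{lemOrbits}(4), the graded pieces of $B_D$ have dimensions at most $1,2,2,\dots$ Hence $E\simeq B_D^*$.

Now let $\Theta=O_n$, with $r_n=s$ say. Set $\gamma=\gamma_{n-1}=t\gamma_n$, $a=\alpha_t(\gamma)\neq0$ and $b=\partial_t\gamma$. Then $\partial_s$ and $b$ lie in $A_\Theta$. By Lemma~\ref{lemOrbits}(2), the leading coefficient of an alternating word in $\partial_s,b$ has the degree required for exactness. So these words form a basis of $A_\Theta$.

We have $\lambda b=b\,t(\lambda)+\alpha_t(\lambda)\gamma$ and $b^2=ab$. Right multiplication by $b/a$ is therefore an idempotent endomorphism of $X(\Theta,\Theta)$. Its image has as a basis the words ending with $b$. So its image and its kernel both have graded dimensions $1,2,2,\dots$

The inclusion $A_\Theta\subset\NC$ makes $E$ an $A_\Theta$-module, in which $b[1]=0$. By \eqref{eqChevalley},
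\[by_k=\eta_k(\gamma)z_k,\qquad\partial_sz_k=y_{k+1}.\]
No element of $O$ is fixed by $s$ or $t$, so $\eta_k(\gamma)\neq0$. Thus $[1]$ generates $E$ over $A_\Theta$, and $E$ is simple. The map $X(\Theta,\Theta)/A_\Theta[b]\to E$ is onto, hence bijective by the dimension count.

For the other summand, consider the automorphism of $\mathrm{Frac}(S_D)\rtimes D$ which fixes $S_D$ and $s$, and sends $t$ to the involution $t\cdot(\gamma_n/\gamma)$. It sends $b$ to $\gamma\partial_t$, hence $b-a$ to $\partial_t\gamma_n$. This gives a second action of $A_\Theta$ on $E$. The same argument, with $\gamma_n$ in place of $\gamma$, shows that this module is simple and isomorphic to $X(\Theta,\Theta)/A_\Theta[b-a]$.

Finally, let $M$ be as in the last assertion, and let $M'$ be the submodule generated by its socle. Then $M'$ is a quotient of a sum of copies of $X(\Theta,\Theta)$. So it is a direct sum of copies of $B_D^*$, and is injective over the Noetherian ring $B_D$. It is also essential in $M$, so $M'=M$.
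\end{proof}

\subsection{The filtration attached to $D$}

We return to the pair $(\Delta,P)$. Let $u,u'\in\DC$, and write $w_D$ for the component in $D$ of $w\in\Gamma$. Let $\AC^{\leq n}\subset\AC(\Sigma_{u'},\Sigma_u)$ be the sub-bimodule of elements supported on $\{w\mid\ell_\Delta(w_D)\leq n\}$. Let $X^{\leq n}$ be its image in $X(u',u)$. Since $\Gamma'$ fixes $V_D$, we have
\begin{equation}\label{eqVD}
\lambda b_w-b_w\,w^{-1}(\lambda)\in\AC^{\leq n-1}\qquad\text{if }\lambda\in V_D\text{ and }\ell_\Delta(w_D)=n .
\end{equation}
In particular $V_D$ acts nilpotently on $X^{\leq n}$.

\begin{Lemma}\label{lemFiltration}
\begin{enumerate}
\item The $S$-module $X^{\leq n}/X^{\leq n-1}$ is the direct sum, over the $x\in D$ of length $n$, of the twists by $x$ of the modules $X(u'x,u)$ of the pair $(\Delta',P)$.
\item Let $Q\subset P_D^+\cup P_D^-$ be $\Gamma$-stable, and set $\bar\Theta=(\Theta\setminus Q)\cup(Q\cap P_D^+)$. For $n$ large, the map
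\[\AC(\bar\Sigma_{u'},\bar\Sigma_u)\to\AC(\Sigma_{u'},\Sigma_u),\qquad a\mapsto\mu a\mu,\]
preserves $w$-exactness whenever $\ell_\Delta(w_D)>n$. It induces an isomorphism $\bar X/\bar X^{\leq n}\simeq X(u',u)/X^{\leq n}$, where $\bar X$ is the module $X(u',u)$ of the pair $(\Delta,P\setminus Q)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Write $a\in\AC^{\leq n}$ as $\sum_{x\in D}\partial_xa_x$, with $a_x$ in the nil-Hecke algebra of $\Gamma'$. Let $\ell_\Delta(x)=n$. By \eqref{eqLeading}, $a_x$ is a morphism from $\Sigma_u$ to $\Sigma_{u'x}$ for the pair $(\Delta',P)$. The map $a\mapsto a_x$ is right $S$-linear, and left $S$-linear up to the twist by $x$. It sends $b_{xw'}$ to a $w'$-exact element. We conclude by Lemma~\ref{lemBasis}.

(2) By Lemma~\ref{lemOrbits}(1), the sets $F=\Sigma_u\triangle\bar\Sigma_u$ and $F'=\Sigma_{u'}\triangle\bar\Sigma_{u'}$ are finite. The values of $\alpha_s$ and $\alpha_t$ on $w\gamma$ depend only on $w_D$. So \eqref{eqOrbit} shows that $wF\cap F'=\emptyset$ once $\ell_\Delta(w_D)$ is large. In that case each $\gamma\in P$ enters or leaves at most once along the sequence $\Sigma_u$, $\bar\Sigma_u$, $w^{-1}\bar\Sigma_{u'}$, $w^{-1}\Sigma_{u'}$. The three corresponding factors $\mu$ thus multiply to $\mu_{w^{-1}\Sigma_{u'},\Sigma_u}$, which is the first assertion. The second follows from Lemmas~\ref{lemBasis} and~\ref{lemFactor}.
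\end{proof}

\section{Intertwining operators}\label{secHom}

\begin{Proposition}\label{propArtinian}
Let $(\Delta,P)$ be a pair and let $u,u'\in\DC$. The $S$-module $X(u',u)$ is Artinian if and only if \textup{(F2)} and \textup{(F3)} hold.
\end{Proposition}

\begin{proof}
\emph{Necessity of \textup{(F2)}.} Suppose that the socle has finite dimension $d$. By Lemma~\ref{lemX},
\[|\{w\in\Gamma\mid\ell_\Delta(w)\leq k\}|\leq d\dim S/(J+\mm^{k+1})=O(k^{\dim\ZC}).\]
So $\SCC_\Delta$ is finite and $\Gamma$ has polynomial growth. An irreducible Coxeter group of finite rank which is neither finite nor affine has exponential growth \cite{dlH}. Hence the infinite factors of $\Gamma$ are affine Coxeter groups. If they have $n_1,\dots,n_m$ generators, then $\sum(n_i-1)\leq\dim\ZC$.

If $n_i\geq3$, the Coxeter graph is a tree or a simply laced cycle. The Kac-Moody matrix of the factor is then symmetrizable, and so it is of affine type. Thus each factor has a matrix of finite type, of affine type, or of size $2$ and indefinite type. Let $\sg_i$ be the span of its roots, and let $\rg_i\subset\sg_i$ be the fixed subspace. In the affine case, $\rg_i$ is the line spanned by the null root, which is nonzero as a positive combination of positive roots, and the factor acts on $\sg_i/\rg_i$ through a finite group. In the other cases $\rg_i=0$. In all cases the simple roots of one factor are linearly independent.

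Let $\rg=\sum\rg_i$. Evaluating on coroots shows that a relation $\sum x_i=0$ with $x_i\in\sg_i$ forces $x_i\in\rg_i$ for all $i$. So $\sg/\rg=\bigoplus\sg_i/\rg_i$, and the invariants of the summands give elements of $J$. If $h$ is the number of indefinite factors, we get
\[m\leq\sum(n_i-1)\leq\dim\ZC\leq\dim\rg+h\leq m .\]
Therefore every $n_i$ equals $2$ and the sum $\sum\rg_i$ is direct. This is (F2).

\emph{Necessity of \textup{(F3)}.} Suppose that $P$ contains two chains for $D$. By Lemma~\ref{lemOrbits}(2), each contributes at least $\ell_\Delta(x)/2-O(1)$ elements to $\Sigma_{u'x}\setminus\Sigma_u$, for $x\in D$. By Lemma~\ref{lemX}, the degrees of the $[b_x]$, $x\in D$, are then bounded below. But a graded Artinian module embeds in a finite sum of shifts of $S^*$, so its part above any given degree is finite dimensional.

\emph{Sufficiency.} We use induction on the number of dihedral factors, for all pairs at once. If there is none, then $X(u',u)$ is finite dimensional. Otherwise choose a dihedral factor $D$. Each $X^{\leq n}$ is Artinian, by Lemma~\ref{lemFiltration}(1) and the induction hypothesis. By Lemma~\ref{lemFiltration}(2), we may therefore assume $P_D^+=P_D^-=\emptyset$.

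Then $P=O\sqcup P'$, where $P'\subset V^D$ and $O$ is empty or a chain. By Lemma~\ref{lemOrbits}(3), $O\subset V_D$. The elements given by Lemma~\ref{lemBasis}(2) for $(\Delta_D,O)$ lie in the algebra generated by $V_D,\partial_s,\partial_t$. Those for $(\Delta',P')$ lie in the algebra generated by $V^D$ and the other $\partial_r$. These two algebras commute, and the products of these elements are exact for $(\Delta,P)$.

So $X(u',u)$ is the tensor product of the modules of the two smaller pairs, with $V_D$ acting on the first factor and $V^D$ on the second. Its socle is the tensor product of their socles. The first factor is Artinian by Lemma~\ref{lemRank2}, together with Lemma~\ref{lemShift} to pass from $O_n$ to $O_{n\pm1}$. The second is Artinian by induction.
\end{proof}

\begin{Theorem}\label{thmHom}
Let $\tau\in T_\C$ and $\tau'\in W.\tau$. Then $\Hom(I_{\tau'},I_\tau)$ is finite dimensional if and only if \textup{(F1)}, \textup{(F2)} and \textup{(F3)} hold. In that case every $\Ext^i(I_{\tau'},I_\tau)$ is finite dimensional.
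\end{Theorem}

\begin{proof}
Write $\tau'=u.\tau$ with $u\in\DC$. By Proposition~\ref{propLink}(2), $\Hom(I_{\tau'},I_\tau)$ is the direct sum of the socles of the $X_{u\rho}$, $\rho\in R_\tau$. None of them is zero, so the equivalence follows from Proposition~\ref{propArtinian}. Finally, $\Ext^i_S(\C,M)$ is finite dimensional for every Artinian $S$-module $M$.
\end{proof}

\begin{Theorem}\label{thmKS}
Let $\tau\in T_\C$ with $R_\tau$ finite. Then $\dim\End(I_\tau)\geq|R_\tau|$. Equality holds if and only if \textup{(F2)} holds and $\Sigma_1=P_\tau\cap\Phi^\vee_+$ is stable under $\Wta$. In that case $\dim\Ext^i(I_{\tau'},I_\tau)=\binom{\rk Y-m}{i}|R_\tau|$ for all $\tau'\in W.\tau$, where $m$ is the number of dihedral factors.
\end{Theorem}

\begin{proof}
The inequality comes from Proposition~\ref{propLink}(2). If equality holds, the socle of $X_1$ is $\C[1]$, so (F2) holds. Suppose that $r\Sigma_1\neq\Sigma_1$ for some $r\in\SCC_\tau$. Then $\mu=\mu_{r\Sigma_1,\Sigma_1}$ lies in $\mm$, and $\partial_r\mu$ is $r$-exact. As $\lambda\partial_r\mu=\partial_r\mu\,r(\lambda)+\alpha_r(\lambda)\mu$ for $\lambda\in V$, the basis element $[\partial_r\mu]$ lies in the socle. This is a contradiction.

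Conversely, assume both conditions. By Lemma~\ref{lemFactor} with $Q=P$, each $X_u$ is isomorphic to $\NC/\NC\mm$. As in the proof of Proposition~\ref{propArtinian}, this is a tensor product over the irreducible factors of $\Gamma$. A finite factor contributes the dual of its coinvariant algebra, by \cite{BGG}. A dihedral factor contributes $B_D^*$, by Lemma~\ref{lemRank2}.

Thus $X_u\simeq B^*$, where $B$ is the quotient of $S$ by a regular sequence of $\rk Y-m$ homogeneous elements. This sequence consists of linear equations for $\sg$, the basic invariants of the finite factors, and $m$ quadrics. The Koszul complex shows that $\Ext^i_S(\C,B^*)=\mathrm{Tor}_i^S(\C,B)^*$ has dimension $\binom{\rk Y-m}{i}$.
\end{proof}

\section{The finite length criterion}\label{secLength}

We take $(\Delta,P)=(\Delta_\tau,P_\tau)$. In subsections~\ref{subNec} and~\ref{subSuf} we assume (F2) and (F3). Let $D_1,\dots,D_m$ be the dihedral factors. We write $V_i$, $P_i^\pm$ and $\ZC_i$ for $V_{D_i}$, $P_{D_i}^\pm$ and $\ZC_{D_i}$.

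\subsection{Necessary conditions}\label{subNec}

Let $Q\subset P$ be a $\Gamma$-orbit in which almost all elements have the same sign. Set $\bar\Theta=\Theta\cup Q$ if this sign is positive, and $\bar\Theta=\Theta\setminus Q$ if it is negative. (If $Q$ is finite, we require all its elements to have the same sign.) For $v\in\DC$, let $N^Q_v$ be the kernel of the move $X_v\to X_{\bar\Sigma_v}$. By Lemma~\ref{lemFactor}, it consists of the elements killed by every morphism to a pattern of the form $\bar\Theta$. Hence $N^Q$ is a submodule of $X$. Every coroot takes both signs under $W$, so there is $u\in\DC$ with $\Sigma_u\neq\bar\Sigma_u$.

\begin{Lemma}\label{lemNQ}
If all elements of $Q$ have the same sign, then $N^Q\neq0$.
\end{Lemma}

\begin{proof}
Take $u$ with $\Sigma_u\neq\bar\Sigma_u$. The move $X_{\bar\Sigma_u}\to X_u$ is bijective by Lemma~\ref{lemFactor}. Its composite with the move back is multiplication by an element of $\mm$, which is not injective.
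\end{proof}

\begin{Lemma}\label{lemNec}
If $X$ has finite length, then \textup{(F4)} and \textup{(F5)} hold.
\end{Lemma}

\begin{proof}
Choose a finite set $F\subset\DC$ such that each composition factor of $X$ is nonzero at some $v\in F$. Only finitely many $\Gamma$-orbits contain both signs or meet one of the sets $\Sigma_v\triangle\Sigma_1$, $v\in F$. For any other orbit $Q$, the module $N^Q$ would vanish on $F$, contradicting Lemma~\ref{lemNQ}. This proves (F4).

Suppose that the elements of an orbit $Q$ are moved by $D_1$ and by $D_2$. By Lemma~\ref{lemOrbits}(3), $Q$ lies in one of $P_1^\pm$ and in one of $P_2^\pm$. We use the filtration attached to $D_1$, and fix $u\in\DC$ with $\Sigma_u\neq\bar\Sigma_u$.

The module $N^Q$ is generated by finitely many elements $y_j\in N^Q_{v_j}$. By Lemma~\ref{lemFiltration}(2), for $n$ large, the basis elements of $\AC(\Sigma_u,\Sigma_{v_j})$ outside $\AC^{\leq n}$ can be chosen to factor through $\bar\Sigma_{v_j}$. They then kill $y_j$, so $N^Q_u=\sum_j\AC^{\leq n}y_j$. Since each $Sy_j$ is finite dimensional, \eqref{eqVD} shows that $V_1$ acts nilpotently on $N^Q_u$.

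Let $M=X_{\bar\Sigma_u}$. By Lemma~\ref{lemFactor}, this is the module $X(u,1)$ of the pair $(\Delta,P\setminus Q)$, so it is Artinian. Let $f$ be the product of the elements of $\Sigma_u\triangle\bar\Sigma_u$. The move $M\to X_u$ sends $\ker(f|_M)$ into $N_u^Q$. By Lemma~\ref{lemFiltration}(2), its kernel lies in some $M^{\leq n}$. Hence $V_1$ acts nilpotently on $\ker(f|_M)$, and thus on its graded dual $M^*/fM^*$.

On the other hand, $M^*$ is a finitely generated $S/J$-module. By Lemma~\ref{lemX}, $\dim M^*/\mm^{k}M^*$ grows at least like $k^m$. By \eqref{eqZ}, the support of $M^*$ therefore contains a product $L_1\times\dots\times L_m$ of lines $L_i\subset\ZC_i$. By Lemma~\ref{lemOrbits}(4), a linear factor of $f$ is nonzero on $L_2$. So $f$ vanishes at a point of $L_1\times L_2$ whose first component is nonzero. This point lies in the support of $M^*/fM^*$, and $V_1$ does not vanish at it. This contradiction proves (F5).
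\end{proof}

\subsection{Sufficient conditions}\label{subSuf}

We now also assume (F4) and (F5). Then $P=P_0\sqcup P_1\sqcup\dots\sqcup P_m$, where $P_i$ is the set of elements moved by $D_i$, and $P_0$ is finite. For $i\geq1$, the set $P_i$ is a finite union of $D_i$-orbits. We have $P_i=P_i^+\sqcup P_i^-\sqcup O^i$, where $O^i$ is empty or a chain. Call a pattern $\Theta$ \textbf{$i$-regular} if $\Theta\cap P_i=P_i^+\cup O^i_n$ for some $n$, with $O^i_n=\emptyset$ if $O^i=\emptyset$.

\begin{Lemma}\label{lemStates}
Fix $i\geq1$. As $u$ runs over the elements of $\DC$ for which $\Sigma_u$ is not $i$-regular, the set $\Sigma_u\cap P_i$ takes finitely many values.
\end{Lemma}

\begin{proof}
We start with an observation. Let $\beta,\gamma$ be coroots with $\beta^*(\gamma)\leq-4$. Then $\gamma^*(\beta)\leq-1$, so $\langle r_\beta,r_\gamma\rangle$ is infinite and infinitely many coroots are nonnegative combinations of $\beta$ and $\gamma$. The sets $N(w)$ are finite. So if some element of $W$ makes both $\beta$ and $\gamma$ positive, then no element makes both negative.

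Write $D_i=\langle s,t\rangle$, and suppose that $\Sigma_u$ is not $i$-regular. By Lemma~\ref{lemOrbits}(2), $u$ makes some element of $P_i^+\cup-P_i^-$ negative. By \eqref{eqOrbit}, it also makes negative the antidominant element $\beta$ of the same $D_i$-orbit. There are finitely many possible $\beta$, so we may fix one. Fix also $x\in W$ with $x\beta>0$.

The integers $\beta^*(\alpha_s^\vee)$ and $\beta^*(\alpha_t^\vee)$ are nonpositive and not both zero. Let $\gamma$ run over the positive elements of $P_i\cup-P_i$. By \eqref{eqOrbit} and the description of chains, $\beta^*(\gamma)$ tends to $-\infty$. So outside a finite set which does not depend on $u$, we have $\beta^*(\gamma)\leq-4$ and $x\gamma>0$. The observation then gives $u\gamma>0$. Thus $\Sigma_u$ and $\Sigma_1$ agree on $P_i$ outside a fixed finite set.
\end{proof}

\begin{Lemma}\label{lemSuf}
The module $X$ has finite length.
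\end{Lemma}

\begin{proof}
\emph{Reduction to finitely many patterns.} Let $\Omega$ be the set of patterns obtained from some $\Sigma_u$, $u\in\DC$, by replacing its intersections with some of the $P_i$ by sets $P_i^+\cup O^i_n$.

For $\Theta\in\Omega$, the module $X_\Theta$ is Artinian and killed by $J$. If the replacements leave the chains unchanged, this follows from Lemma~\ref{lemFactor}, Lemma~\ref{lemX} and Proposition~\ref{propArtinian}. An $i$-regular pattern with chain part $O^i_n$ is stable under $r_n$. So Lemma~\ref{lemShift} allows us to change $n$, which gives the general case.

By Lemma~\ref{lemStates}, there is $n_0$ such that a pattern of $\Omega$ with chain part $O^i_n$, $|n|>n_0$, is $i$-regular. Let $\Omega_0\subset\Omega$ consist of the patterns all of whose chain parts satisfy $|n|\leq n_0$. This set is finite, by the same lemma. By Lemma~\ref{lemShift}, a subquotient of $(X_\Theta)_{\Theta\in\Omega}$ which vanishes on $\Omega_0$ is zero. Restriction to a full subcategory does not increase the length. It therefore suffices to show that $(X_\Theta)_{\Theta\in\Omega_0}$ has finite length.

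\emph{Induction on the factors.} If $\Theta$ is $i$-regular, the algebra of Lemma~\ref{lemRank2} for the pair $(\Delta_{D_i},O^i)$ is a subalgebra $A_{i,\Theta}$ of $\AC(\Theta,\Theta)$. For $K\subset\{1,\dots,m\}$, let $\BC_K$ be the subcategory with object set $\Omega_0$ generated by $S$, the moves, and the $A_{i,\Theta}$ with $i\in K$. We prove the following statement by induction on $|K|$.
\begin{quote}
Let $M$ be a $\BC_K$-module whose components are Artinian and killed by $J$. Suppose that $V_j$ acts nilpotently on $M$ for each $j\notin K$. Then $M$ has finite length.
\end{quote}
The case $K=\{1,\dots,m\}$ proves the lemma.

Let $K=\emptyset$. The space $V$ is spanned by the $V_j$ and by elements vanishing on $\ZC$. So $\mm$ acts nilpotently, and $M$ is finite dimensional. Now let $i\in K$.

(a) \emph{A subquotient $M'$ of $M$ which vanishes on the $i$-regular patterns has finite length.} Let $\Theta\in\Omega_0$. Modifying $\Theta$ only on $P_i^+\cup P_i^-$, we obtain an $i$-regular pattern of $\Omega_0$. The moves to this pattern and back show that $M'_\Theta$ is killed by a product $f$ of elements of $P_i^\pm$. By (F5), these elements vanish on $\ZC_j$ for $j\neq i$. By Lemma~\ref{lemOrbits}(4), they vanish nowhere on $\ZC_i\setminus\{0\}$. So \eqref{eqZ} shows that $V_i$ vanishes on $\ZC\cap\{f=0\}$, and hence acts nilpotently on $M'_\Theta$. By induction, $M'$ has finite length over $\BC_{K\setminus\{i\}}$.

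(b) \emph{In any monotone sequence of submodules of $M$, the components at the $i$-regular patterns are eventually constant.} For a submodule $N$, let $N^\circ$ be its part killed by $V_i$. The space $V_i$ commutes with the generators of $\BC_{K\setminus\{i\}}$. So $N^\circ$ is a $\BC_{K\setminus\{i\}}$-submodule of $M^\circ$, and $M^\circ$ has finite length by induction. If $\Theta$ is $i$-regular, then $N_\Theta=A_{i,\Theta}N_\Theta^\circ$ by Lemma~\ref{lemRank2}, since $J_{D_i}\subset J$. This proves (b).

By (b), the tail of a monotone sequence of submodules lies between two submodules whose quotient vanishes on the $i$-regular patterns. By (a), the sequence is stationary. So $M$ satisfies both chain conditions.
\end{proof}

\subsection{The criterion}

\begin{Theorem}\label{thmLength}
Let $\tau\in T_\C$. Then $I_\tau$ has finite length if and only if \textup{(F1)--(F5)} hold.
\end{Theorem}

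\begin{proof}
Suppose that $I_\tau$ has finite length. Its composition factors have countable dimension, so their endomorphisms are scalars by Dixmier's form of Schur's lemma. Hence $\End(I_\tau)$ is finite dimensional, and Theorem~\ref{thmHom} gives (F1)--(F3). Proposition~\ref{propLink}(3) and Lemma~\ref{lemNec} then give (F4) and (F5). The converse follows from Lemma~\ref{lemSuf} and Proposition~\ref{propLink}(3).
\end{proof}

\begin{Corollary}\label{corKato}
The module $I_\tau$ is irreducible if and only if $P_\tau=\emptyset$, $R_\tau=\{1\}$ and \textup{(F2)} holds.
\end{Corollary}

\begin{proof}
If $I_\tau$ is irreducible, then $\End(I_\tau)=\C$. By Theorems~\ref{thmHom} and~\ref{thmKS}, $R_\tau=\{1\}$, (F2) and (F3) hold, and the sign is constant on each orbit $Q\subset P_\tau$. If such an orbit existed, then $N^Q$ would be a nonzero submodule with $N_1^Q=0$, by Lemma~\ref{lemNQ}. So $P_\tau=\emptyset$.

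Conversely, if $P_\tau=\emptyset$ there is only one pattern. Under (F2), the socle of $X_1$ is spanned by the generator $[1]$, so $X$ is simple. We conclude by Proposition~\ref{propLink}(3).
\end{proof}

\subsection{Examples}\label{subExamples}

Let all the parameters equal $\sqrt q$, with $q>1$. We write $\beta_i$ for the simple coroots, and $c$ for the null coroot in affine type.

In examples (1)--(3) we have $\tau(c)=1$. The null root does not vanish on $Y$, so a translation can fix $\tau$ only if its direction lies in the kernel of $\log|\tau|$. Also, the linear part of an element of $W_\tau$ must preserve $\log|\tau|$ on the span of the coroots modulo $c$. In each case this gives $R_\tau=\{1\}$.

\begin{enumerate}
\item Take type $A_2^{(1)}$, with $\tau(\beta_0),\tau(\beta_1),\tau(\beta_2)$ equal to $q^{-1},1,q$. Then $\Wta$ is infinite dihedral, with simple coroots $\beta_1$ and $c-\beta_1$. The set $P_\tau=\{\beta_2,\beta_1+\beta_2\}+\Z c$ is a single chain. By Lemmas~\ref{lemShift} and~\ref{lemRank2}, $I_\tau$ has length $2$.

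\item Take coroots of type $C_2^{(1)}$, with $c=\beta_0+2\beta_1+\beta_2$, and the same values of $\tau$. Again $\Wta$ is infinite dihedral, with simple coroots $\beta_1$ and $c-\beta_1$. Now $\{\beta_2,2\beta_1+\beta_2\}+\Z c\subset P_\tau$ consists of two chains. So (F1) and (F2) hold, but $\End(I_\tau)$ is infinite dimensional.

\item Take type $A_1^{(1)}$, with $\tau(\beta_1)=q=\tau(\beta_0)^{-1}$. Then $W_\tau=\{1\}$ and $P_\tau=\beta_1+\Z c$. Only (F4) fails, so $\End(I_\tau)=\C$ and $I_\tau$ has infinite length.

\item Take the symmetric matrix of size $5$ with $a_{12}=a_{34}=-2$, $a_{25}=a_{35}=-1$, and all other entries above the diagonal equal to $0$. Let $\tau(\beta_i)=1$ for $i\leq4$ and $\tau(\beta_5)=q$. As $\log|\tau|$ is dominant, $W_\tau=\Wta=\langle r_{\beta_1},r_{\beta_2}\rangle\times\langle r_{\beta_3},r_{\beta_4}\rangle$. The set $P_\tau$ consists of the coroots with coefficient $1$ on $\beta_5$, and these are positive. So $\End(I_\tau)=\C$ by Theorem~\ref{thmKS}. Both dihedral factors move $\beta_5$, so (F5) fails and $I_\tau$ has infinite length.
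\end{enumerate}

\end{document}
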